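# The distribution of the number of articulation points in configuration model networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A node whose removal disconnects part of a network is called an articulation point (AP). For configuration model networks, the mean fraction of APs and the mean fraction of nodes of each articulation rank are known in closed form. These means do not say how far a single network may depart from them. Here we obtain the fluctuations on both the Gaussian and the exponential scale, for any degree distribution of finite mean that includes leaves and nodes of degree three or more. The starting point is an exact formula, valid at every network size $N$, for the decomposition of the network into a core, branches and tree components. Above the percolation threshold, we prove that the number of APs and the numbers of nodes of given ranks are jointly Gaussian as $N\to\infty$, with closed form covariances. On both sides of the threshold, we prove a large deviation principle for the joint distribution of degrees and ranks. The probability of finding about $xN$ APs decays as $e^{-NI(x)}$, where $I(x)$ is determined by the stationary points of an explicit function of three variables. The known mean is recovered as a zero of $I$. For networks with degrees 1 and 3 we obtain $I(x)$ in closed parametric form and find that it is not convex below the threshold. In scale-free networks of infinite degree variance, the fluctuations are Gaussian for a given degree sequence and follow a stable law when the degrees are also sampled.

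## I. Introduction

Random network models serve as a baseline against which the structure of real networks is judged. One structural feature that bears directly on resilience is the presence of articulation points (APs), the nodes whose deletion increases the number of connected components. The size of this increase is the articulation rank of the node.

The mean abundance of APs in random networks was calculated by Tian *et al.* [1]. Tishby, Biham, Kühn and Katzav [2] introduced the articulation rank and derived the mean AP fraction, the degree distribution of APs and the rank distribution in the configuration model. Later work treated bridges [3,4] and the node-to-node variation of the probability of becoming an AP under percolation [5]. These results describe a single node or edge. To decide whether a network has unusually many APs, one needs the distribution of their total number, which depends on the correlations between nodes.

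Such distributions are known for related quantities. Gaussian limits were proved for the giant component and for local statistics of the configuration model [6–8], and for cores of Erdős–Rényi networks [9,10]. Large deviation results are available for local neighborhoods [11] and for components with prescribed degrees [12]. The large deviations of the largest biconnected component were studied numerically [13]. The local theory does not determine those of APs: a long path and a long cycle look alike locally, yet the path consists almost entirely of APs and the cycle has none. To our knowledge, neither the variance nor the large deviations of the number of APs have been obtained before.

In this paper we derive both, together with the corresponding results for articulation ranks. We count networks from the core outwards, following the idea of Pittel and Wormald [9]. The use of labels that record the relation of each node to the core is close in spirit to Ref. [14].

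Section II specifies the model. Section III introduces the labels, and Sec. IV gives their exact distribution. Sections V and VI treat typical fluctuations and large deviations, and Sec. VII evaluates the rate function. Examples appear in Sec. VIII, followed by a discussion in Sec. IX and a summary in Sec. X. Appendices A and B contain estimates on forests and on the core, and Appendix C extends the results to simple networks.

## II. The configuration model

Consider $N$ nodes with given degrees $k_1,\dots,k_N$, of which $N_k$ equal $k$. Node $i$ carries $k_i$ stubs, and the $2M=\sum_i k_i$ stubs are paired uniformly at random [15]. Loops and multiple edges are allowed. We assume that as $N\to\infty$

$$
\frac{N_k}{N}\to p_k,\qquad \frac{2M}{N}\to c=\sum_k kp_k<\infty,\qquad p_1>0,\qquad p_{k_*}>0\ \text{ for some }k_*\ge3, \tag{1}
$$

where $p_k$ is a probability distribution. It follows that $\max_i k_i=o(N)$. It also follows that nodes of degree above $K$ carry at most $[\varepsilon_K+o(1)]N$ stubs, where $\varepsilon_K\to0$ as $K\to\infty$.

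In the derivations we take all $k_i\ge1$. The final formulas are homogeneous in $p_k$, so they remain valid when isolated nodes are added.

The generating functions are

$$
G_0(z)=\sum_k p_kz^k,\qquad G_1(z)=G_0'(z)/c. \tag{2}
$$

The network is supercritical if $\sum_k k(k-2)p_k>0$, where the sum may be infinite [16]. In that case we define $u\in(0,1)$, $h$ and $\lambda$ by

$$
u=G_1(u),\qquad h=1-u,\qquad \lambda=G_1'(u)<1. \tag{3}
$$

The quantity $h$ is denoted by $\tilde g$ in Ref. [2], where the AP fraction is found to be

$$
\bar x=1-G_0(h)-up_1=\sum_{k\ge2}p_k(1-h^k). \tag{4}
$$

We write $r_i$ for the rank of node $i$, $N_{\rm AP}$ for the number of APs, and $H(z)=-z\ln z-(1-z)\ln(1-z)$.

## III. The core, the branches and the tree components

The *core* is the largest subgraph in which every degree is at least 2. A node outside the core is a *tree node* if its component has no cycle, and a *branch node* otherwise.

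We call a stub *live* if it belongs to a core edge, or if it starts the path from a branch node to the core. The *label* $s_i$ is the number of live stubs of node $i$. Thus $s_i=0$ for tree nodes, $s_i=1$ for branch nodes and $s_i\ge2$ for core nodes. The remaining stubs of branch and core nodes are called *slots*. We define

$$
2t=\sum_{s_i=0}k_i,\qquad b=\#\{i:s_i=1\},\qquad 2\ell=\sum_{s_i\ge2}s_i,\qquad a=\sum_{s_i\ge2}(k_i-s_i). \tag{5}
$$

The tree components, the branches and the core contain $t$, $b$ and $\ell$ edges, respectively, so

$$
t+b+\ell=M. \tag{6}
$$

Equivalently, the number of slots is $b$. Of these, $a$ are on core nodes.

Deleting a tree or branch node of degree $k$ leaves $k$ pieces. Deleting a core node detaches one tree for each of its slots. Therefore

$$
r_i=\rho(k_i,s_i),\qquad \rho(k,s)=k-\max(s,1), \tag{7}
$$

unless $i$ is *exceptional*, meaning that it is an AP of the core or forms a core component by itself. Appendix B shows that exceptional nodes are typically rare.

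The rank distribution of Ref. [2] is the distribution of $\rho(k,s)$ when $s$ is binomial with parameters $k$ and $h$. We denote by $Q$ the measure under which the labels are independent and have these binomial distributions.

## IV. The exact distribution of the labels

For any degree sequence, the probability of the labels $\mathbf s=(s_1,\dots,s_N)$ is

$$
P(\mathbf s)=\prod_i\binom{k_i}{s_i}\;\frac{(2t-1)!!\;b!\;(2\ell-1)!!}{(2M-1)!!}\;\frac ab\,\Phi \tag{8}
$$

if $t$ and $\ell$ are integers and Eq. (6) holds, and is zero otherwise. Here $\Phi$ is the probability that a configuration model built on the nodes of label 0 is a forest. We set $(-1)!!=1$, and $a/b=1$ when $b=0$. Moreover, given the labels, the core is a configuration model with degrees $s_i\ge2$.

To prove this, first choose the live stubs, which gives the binomial coefficients. A pairing has exactly these live stubs if and only if three separate conditions hold:

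1. The tree nodes form a forest, which can happen in $(2t-1)!!\,\Phi$ ways.
2. The live stubs of the core nodes are paired among themselves, in any of $(2\ell-1)!!$ ways.
3. The live stubs of the branch nodes are paired with the slots without closing a cycle among the branch nodes.

We count the last step sequentially, as in Ref. [17]. Fill the $b-a$ slots of the branch nodes in a fixed order. Before the $j$th slot is filled, the branch nodes form $b-j+1$ trees, each with one free live stub. The slot may take any of these stubs except that of its own tree. The $a$ core slots are then filled freely. The count is $(b-1)(b-2)\cdots a\times a!=b!\,a/b$, which proves Eq. (8).

## V. The distribution of typical fluctuations

### A. The Gaussian law

Assume that the network is supercritical. Let $f(k,r)$ be a bounded function that vanishes for $r$ above some $r_0$, and let $W=\sum_i f(k_i,r_i)$. Examples are the number of nodes of a given rank, the number $N-N_{\rm AP}$, and their linear combinations. Set $\hat f(k,s)=f(k,\rho(k,s))$.

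For functions of $(k,s)$, let $\langle\phi,\phi'\rangle=\sum_kp_k\,{\rm Cov}(\phi,\phi')$, where the covariance is over a binomial $s$ with parameters $k$ and $h$. We use three functions of zero binomial mean,

$$
\begin{aligned}
\phi_1&=s-hk,\\
\phi_2&=k\delta_{s,0}+\delta_{s,1}-ku^{k-1},\\
\phi_3&=-hk\delta_{s,0}+u\delta_{s,1}-u(s-hk).
\end{aligned} \tag{9}
$$

We also set $C_j=\langle\hat f,\phi_j\rangle$ and $\kappa=c^{-1}\sum_kk^2p_ku^{2k-2}$. Let $\overline W$ be the $Q$-mean of $\sum_i\hat f(k_i,s_i)$, with $h$ computed from the empirical distribution $N_k/N$.

Our first main result is that $(W-\overline W)/\sqrt N$ converges in distribution to a centered Gaussian of variance

$$
\sigma_f^2=\langle\hat f,\hat f\rangle+\frac1{cu^2h^2}\left[\frac{u^2(1+\lambda)-\kappa}{(1-\lambda)^2}\,C_1^2+\frac{C_3^2-2uhC_1C_2}{1-\lambda}\right]. \tag{10}
$$

Since $f$ may be a linear combination, this also gives the joint limit of the rank counts and their covariances.

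For $f=\delta_{r,0}$ we have $\hat f=\delta_{s,k}$ when $k\ge2$, while $\hat f$ is constant when $k=1$. Let $A=G_0'(h)-p_1$ and $B=G_0'(uh)-p_1$. Then $C_1=uhA$, $C_2=-hB$ and $C_3=-u^2hA$. The number of APs is therefore asymptotically Gaussian with variance $N\sigma^2$, where

$$
\boxed{\;\sigma^2=G_0(h)-G_0(h^2)-uhp_1+\frac{[u^2(1+\lambda)-\kappa]A^2}{c(1-\lambda)^2}+\frac{u^2A^2+2hAB}{c(1-\lambda)}\;} \tag{11}
$$

The first three terms are the variance for independent labels. The last two are due to correlations.

### B. Comparison with independent labels

In the derivation, $u$, $h$ and $\lambda$ are computed from $N_k/N$. By Eq. (1) they converge to the values in Eq. (3). The sums $\sum_kkp_ku^{k-1}=cu$ and $\sum_kk^2p_ku^k=cu^2(1+\lambda)$ give

$$
\begin{gathered}
\langle\phi_1,\phi_1\rangle=cuh,\qquad \langle\phi_1,\phi_2\rangle=-cuh\lambda,\qquad \langle\phi_2,\phi_2\rangle=c(u+u^2\lambda-\kappa),\\
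\langle\phi_3,\phi_3\rangle=cu^2h^2(1+\lambda),\qquad \langle\phi_1,\phi_3\rangle=\langle\phi_2,\phi_3\rangle=0.
\end{gathered} \tag{12}
$$

Let $X_j=\sum_i\phi_j(k_i,s_i)$, and define

$$
\xi_1=\frac{X_1}{\sqrt{2Muh}},\qquad \xi_2=\frac{X_2+\lambda X_1}{\sqrt{2Muh}},\qquad \xi_3=\frac{X_3}{uh\sqrt{2M}}.
$$

Under $Q$ these variables are uncorrelated. Their limiting variances are $1$, $v$ and $1+\lambda$, where $v=(u+u^2\lambda-\kappa)/(uh)-\lambda^2$.

Let $\delta t$, $\delta b$ and $\delta\ell$ be the deviations of $t$, $b$ and $\ell$ from their $Q$-means $Mu^2$, $2Muh$ and $Mh^2$. Then

$$
X_1=\delta b+2\delta\ell,\qquad X_2=2\delta t+\delta b,\qquad X_3=-2h\,\delta t-2u\,\delta\ell. \tag{13}
$$

Equation (6) is thus equivalent to $\xi_2=-(1-\lambda)\xi_1$. When it holds,

$$
\delta t=-uX_1-\tfrac12X_3,\qquad \delta b=(u-h)X_1+X_3,\qquad \delta\ell=hX_1-\tfrac12X_3,
$$

and $Q(\mathbf s)=\prod_i\binom{k_i}{s_i}u^{2t+b}h^{2\ell+b}$.

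Fix a window $|\xi_1|,|\xi_3|\le\Lambda$. For labels allowed by Eq. (8), Stirling's formula gives, uniformly in the window,

$$
\begin{aligned}
\frac{P(\mathbf s)}{Q(\mathbf s)}&\sim2\sqrt{\pi b}\;\frac ab\,\Phi\,\exp\left[t\ln\frac t{Mu^2}+b\ln\frac b{2Muh}+\ell\ln\frac\ell{Mh^2}\right]\\
&\sim2\sqrt{2\pi Muh}\;\frac ab\,\Phi\,\exp\left(\frac{\xi_1^2}2+\frac{\xi_3^2}4\right).
\end{aligned} \tag{14}
$$

The second line follows from the expansion of the exponent as $[\delta t^2/u^2+\delta b^2/(2uh)+\delta\ell^2/h^2]/(2M)+o(1)$. In particular, $P/Q=O(\sqrt N)$ in the window.

Let $\Delta$ be a large constant times $\ln N$, and let $\mathcal E$ be the event that both of the following hold:

- Every node with $k_i>\Delta$ has $1\le s_i\le k_i-r_0-2$.
- The quantities $\sum_{s_i=0}k_i(k_i-1)$, $\sum_{s_i=1}(k_i-1)$ and $\#\{i:s_i=k_i=k_*\}$ are within $N^{0.9}$ of their $Q$-means.

These three quantities have $Q$-variances $O(N)$. A union bound and Chebyshev's inequality therefore give $Q(\mathcal E^c)=O(N^{-0.8})$. As $P/Q=O(\sqrt N)$, labels outside $\mathcal E$ contribute $o(1)$ to the sums over the window below.

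The means of the first two quantities are $2Mu^2\lambda$ and $2Muh\lambda$. On $\mathcal E$, within the window, we thus have $a/b\to1-\lambda$. Appendix A gives $\Phi\to\sqrt{1-\lambda}$.

### C. Summation over the labels

Let $\widehat W=[\sum_i\hat f(k_i,s_i)-\overline W]/\sqrt N$. Under $Q$, the vector $(\xi_1,\xi_2,\xi_3,\widehat W)$ is a sum of independent contributions. The sum of their fourth moments is $O(N^{-2}\sum_ik_i^2)=o(1)$, so the vector has a Gaussian limit by Lyapunov's theorem.

We need a local form of this limit for the integer vector $(2t,b,2\ell)$ of Eq. (5). A leaf contributes $(1,0,0)$ or $(0,1,0)$ to it. The possible contributions of a node of degree $k_*$ include $(0,1,0)$, $(0,0,2)$ and $(0,0,3)$. The differences $(1,-1,0)$, $(0,-1,2)$ and $(0,0,1)$ form a basis of $\mathbb Z^3$, and there are of order $N$ nodes of each kind. Hence, for fixed $\theta$ and all $\boldsymbol\vartheta\in[-\pi,\pi]^3$,

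$$
\left|\mathbb E_Q\,e^{i\boldsymbol\vartheta\cdot(2t,b,2\ell)+i\theta\widehat W}\right|\le Ce^{-\varepsilon N|\boldsymbol\vartheta|^2}
$$

with positive constants $C$ and $\varepsilon$. The term in $\theta$ shifts the phases of each node by $O(N^{-1/2})$, which affects only the constants. The bound also shows that $v>0$.

The map from $(2t,b,2\ell)$ to $(X_1,X_2,X_3)$ has determinant $\pm1$. Fourier inversion and dominated convergence now give, uniformly over the values of $(2t,b,2\ell)$,

$$
(2M)^{3/2}(uh)^2\;\mathbb E_Q\big[e^{i\theta\widehat W};\,2t,b,2\ell\big]=g(\xi)\,\Gamma(\theta|\xi)+o(1). \tag{15}
$$

Here $g$ is the limiting Gaussian density of $\xi=(\xi_1,\xi_2,\xi_3)$. The function $\Gamma$ is the characteristic function of $\widehat W$ given $\xi$ in the Gaussian limit.

The allowed values are indexed by $(t,b)\in\mathbb Z^2$, and they have density $M(uh)^{3/2}$ in the $(\xi_1,\xi_3)$ plane. We multiply Eqs. (14) and (15) and sum over these values. The expectation of $e^{i\theta\widehat W}$ under $P$, restricted to the window, converges to the integral of $\Gamma(\theta|\xi)$ over the window with weight

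$$
\frac{(1-\lambda)^{3/2}}{2\pi\sqrt{2v(1+\lambda)}}\exp\left[-\frac{(1-\lambda)^2\xi_1^2}{2v}-\frac{(1-\lambda)\xi_3^2}{4(1+\lambda)}\right]. \tag{16}
$$

This is a normalized Gaussian density, with variances $v/(1-\lambda)^2$ and $2(1+\lambda)/(1-\lambda)$. Setting $\theta=0$ shows that the probability outside the window vanishes as $\Lambda\to\infty$. We may therefore integrate over the whole plane.

The limiting $Q$-covariances of $\widehat W$ with the $\xi_j$ are

$$
\gamma_1=\frac{C_1}{\sqrt{cuh}},\qquad\gamma_2=\frac{C_2+\lambda C_1}{\sqrt{cuh}},\qquad\gamma_3=\frac{C_3}{uh\sqrt c}.
$$

Given $\xi$, the limit of $\widehat W$ is Gaussian with mean $\gamma_1\xi_1+\gamma_2\xi_2/v+\gamma_3\xi_3/(1+\lambda)$ and variance $\langle\hat f,\hat f\rangle-\gamma_1^2-\gamma_2^2/v-\gamma_3^2/(1+\lambda)$. We insert $\xi_2=-(1-\lambda)\xi_1$ and average with the weight (16). The result is a Gaussian of variance

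$$
\langle\hat f,\hat f\rangle-\gamma_1^2+\frac{v\gamma_1^2}{(1-\lambda)^2}+\frac{\gamma_3^2-2\gamma_1\gamma_2}{1-\lambda}, \tag{17}
$$

which equals Eq. (10). For the number of APs, $C_3\ne0$, so $\sigma^2>0$.

It remains to replace $\rho(k_i,s_i)$ by the true rank. On $\mathcal E$, both exceed $r_0$ whenever $k_i>\Delta$, because the rank is at least $k_i-s_i-1$. By Appendix B, the expected number of exceptional nodes with $k_i\le\Delta$ is bounded by a power of $\ln N$. The replacement thus changes the sum by $o(\sqrt N)$ in probability, which completes the proof.

## VI. The distribution of large deviations

### A. The large deviation principle

In this section and the next we assume only Eq. (1). A *profile* is an array $q_{ks}\ge0$, $0\le s\le k$, with $\sum_sq_{ks}=p_k$. Its edge densities are

$$
\tau=\frac12\sum_kkq_{k0},\qquad \beta=\sum_kq_{k1},\qquad \mu=\frac12\sum_k\sum_{s\ge2}sq_{ks}.
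$$

A profile is *admissible* if

$$
\tau+\beta+\mu=\frac c2,\qquad \sum_kk(k-2)q_{k0}\le0. \tag{18}
$$

We call the first condition the *balance condition*. It can be written as $\sum\chi_{ks}q_{ks}=0$, where $\chi_{k0}=0$, $\chi_{k1}=k-2$, and $\chi_{ks}=k-s$ for $s\ge2$. The second condition says that the nodes of label 0 are not supercritical. The cost of a profile is

$$
J(q)=\sum_{k,s}q_{ks}\ln\frac{q_{ks}}{p_k\binom ks}-\tau\ln\frac{2\tau}c-\beta\ln\frac\beta c-\mu\ln\frac{2\mu}c. \tag{19}
$$

The terms of degree $k$ in the first sum add up to a number between $-kp_k\ln2$ and $0$. Since $c<\infty$, the function $J$ is continuous. The admissible set is convex and compact in $\ell^1$.

Let $\mathbf n$ be the empirical distribution of the pairs $(k_i,r_i)$. Let $R(q)$ be the distribution of $(k,\rho(k,s))$ under $q$. Our second main result is that for every set $\mathcal C$ of distributions

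$$
-\inf_{R(q)\in\mathcal C^\circ}J(q)\le\liminf_{N\to\infty}\frac{\ln P(\mathbf n\in\mathcal C)}N\le\limsup_{N\to\infty}\frac{\ln P(\mathbf n\in\mathcal C)}N\le-\inf_{R(q)\in\overline{\mathcal C}}J(q). \tag{20}
$$

The infima are over admissible profiles, and the interior and closure are taken in $\ell^1$. In particular, $J\ge0$ on the admissible set.

### B. The lower bound

We call an admissible profile *positive* if $q_{ks}>0$ whenever $p_k>0$, and the inequality in Eq. (18) is strict. Such profiles exist. Take $q_{ks}=\varepsilon2^{-k}p_k$ for $k\ge2$ and $s<k$, with $\varepsilon$ small, and fix $q_{11}$ by the balance condition. Mixing with this profile shows that positive profiles are dense, so it suffices to treat them.

Given a positive $q$ and a large $K$, we choose labels in four steps.

1. Give label $s=k$ to nodes with $k>K$ or $p_k=0$.
2. Label the other nodes in the proportions $q_{ks}/p_k$, up to rounding.
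3. Restore the balance condition exactly by moving at most $[\varepsilon_K+o(1)]N$ leaves between labels 0 and 1.
4. If $2t$ is odd, move one leaf from label 0 to 1 and one node of degree $k_*$ from label $k_*$ to $k_*-1$. This preserves the balance.

Equation (8) now applies. The ratio $a/b$ stays bounded away from zero. So does $\Phi$, by Appendix A, because the tree nodes have bounded degrees and are strictly subcritical.

We sum Eq. (8) over all labelings with the same counts and use Stirling's formula. The probability of these counts is $\exp[-NJ(q^K)+o(N)]$, where $q^K\to q$ as $K\to\infty$. Given the labels, Appendix B shows that with probability tending to one only $o(N)$ nodes violate Eq. (7). Letting $K\to\infty$ proves the lower bound.

### C. The upper bound

Two further effects matter on the exponential scale. The core may contain long paths of bridges, whose nodes are APs. The tree nodes may also violate the inequality in Eq. (18). Both effects are absorbed by giving label 1 to additional nodes.

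A *cyclic block* is a loop or a maximal 2-connected subgraph that contains a cycle. Fix $\delta>0$. By Appendix B, the probability of more than $\delta N$ cyclic blocks decays faster than any exponential, so we assume that there are at most $\delta N$.

We now redefine the labels. A node that lies on a cycle gets $s_i$ equal to the number of its stubs whose edges lie on cycles. Tree nodes keep label 0, and all other nodes get label 1. With these labels, Eq. (7) can fail only at a node that carries a loop or belongs to two cyclic blocks. The blocks are joined in a tree-like manner, so there are at most $2\delta N$ such nodes.

In each component that has a cycle, contract the 2-edge-connected pieces and root the resulting tree at a piece containing a cycle. In each bridge of this component, mark the stub farther from the root. Every node of label 1 has exactly one marked stub. There are $j\le\delta N$ other marked stubs, one for each non-root piece containing a cycle.

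Thus $t+b+\ell+j=M$. Suppose that the stubs on cycles and the marked stubs are specified. The pairing then consists of a forest on the tree nodes, a pairing of the $2\ell$ stubs on cycles, and a bijection from the $b+j$ marked stubs to the remaining ones. The probability of label counts $n_{ks}$ is therefore at most

$$
\binom{2M}j\prod_k\left[N_k!\prod_s\frac{\binom ks^{n_{ks}}}{n_{ks}!}\right]\frac{F\,(b+j)!\,(2\ell-1)!!}{(2M-1)!!}, \tag{21}
$$

where $F$ is the number of forests on the tree nodes.

We bound each multinomial coefficient by $\exp[-\sum_sn_{ks}\ln(n_{ks}/N_k)]$, and bound $F$ by Eq. (A2). The latter splits $n_{k0}$ into $n_k^0+n_k^1$, where the $n_k^0$ are not supercritical and the $n_k^1$ have the weight of branch nodes. We merge $n_k^1$ with $n_{k1}$. This can only increase the bound, because concavity of the entropy implies that the function

$$
(m_k)\mapsto-\sum_km_k\ln\frac{m_k}{\sum_{k'}m_{k'}}
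$$

is superadditive. The transfer changes neither $t+b$ nor the values of $\rho$.

We conclude that Eq. (21) is at most $\exp[-NJ_N(q')+\epsilon(\delta)N+o(N)]$, where $\epsilon(\delta)\to0$ as $\delta\to0$. Here $J_N$ is Eq. (19) with $N_k/N$ and $2M/N$ in place of $p_k$ and $c$. The array $q'$ obeys the inequality in Eq. (18) exactly and the balance condition up to $\delta+o(1)$. It also satisfies $\|R(q')-\mathbf n\|_1\le4\delta$.

The number of possible counts is $e^{o(N)}$. Indeed, degrees up to $K$ contribute a polynomial factor, and higher degrees contribute at most $\prod_{k>K}(k+1)^{N_k}\le e^{[\varepsilon_K+o(1)]N}$. It is therefore enough to keep the largest term compatible with $\mathbf n\in\mathcal C$.

Let $N\to\infty$ and then $\delta\to0$. Along a subsequence, the corresponding arrays $q'$ converge to an admissible $q$ with $R(q)\in\overline{\mathcal C}$. By Eq. (1), $J_N(q')\to J(q)$. This proves the upper bound.

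## VII. The rate function of the number of articulation points

### A. The explicit formula

By Eq. (20), $N_{\rm AP}/N$ obeys a large deviation principle with rate function

$$
I(x)=\min\Big\{J(q):\ q\text{ admissible},\ \sum_{k\ge2}\sum_{s<k}q_{ks}=x\Big\}. \tag{22}
$$

This function is finite exactly on $[0,x_{\max}]$, where

$$
x_{\max}=p_2+\min\Big(p_1,\sum_{k\ge3}p_k\Big).
$$

To see this, consider APs of degree at least 3. Their mass with $s\ge1$ is at most $q_{11}$ by the balance condition. Their mass with $s=0$ is at most $q_{10}$ by the inequality in Eq. (18). The bound is attained by setting $q_{21}=p_2$ and giving label $k-1$ to as many nodes of degree $k\ge3$ as the leaves allow. At $x=0$ the only admissible profile has $q_{10}=p_1$ and $q_{kk}=p_k$ for $k\ge2$, so

$$
I(0)=\frac c2H(p_1/c). \tag{23}
$$

The minimization in Eq. (22) reduces to a few equations. Define $Z_1=z_0+z_1$ and

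$$
Z_k=y\left[(z_0+z_2)^k+k(z_1-z_2)z_0^{k-1}\right]+(1-y)z_2^k,\qquad k\ge2,
$$

$$
\Psi(z_0,z_1,z_2;y)=\sum_{k\ge1}p_k\ln Z_k-\frac c2\left(z_0^2+2z_0z_1+z_2^2-1\right). \tag{24}
$$

Our third main result is that for $0<x<x_{\max}$

$$
\boxed{\;I(x)=\min\,[\,x\ln y-\Psi\,]\;} \tag{25}
$$

where the minimum is over the positive solutions of

$$
\frac{\partial\Psi}{\partial z_0}=\frac{\partial\Psi}{\partial z_1}=\frac{\partial\Psi}{\partial z_2}=0,\qquad y\frac{\partial\Psi}{\partial y}=x. \tag{26}
$$

### B. The minimizing profile

Let $q$ be a minimizer in Eq. (22), with $0<x<x_{\max}$. We first show that none of its entries with $p_k>0$ vanishes. Choose a positive profile $q^\circ$ with the same $x$, by mixing any positive profile with one at an endpoint. Let $m$ be the $q^\circ$-mass of the entries at which $q$ vanishes.

Since $x<\sum_{k\ge2}p_k$, we have $\mu>0$. The first sum in Eq. (19) is convex, and so

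$$
J\big((1-\varepsilon)q+\varepsilon q^\circ\big)-J(q)\le\left(m-\tau^\circ\delta_{\tau,0}-\beta^\circ\delta_{\beta,0}\right)\varepsilon\ln\varepsilon+O(\varepsilon).
$$

If $\tau=0$, all entries with $s=0$ vanish. Their $q^\circ$-mass exceeds $\tau^\circ$, since $\sum(k-2)q^\circ_{k0}\le\sum k(k-2)q^\circ_{k0}<0$. If $\beta=0$, the entries with $s=1$ vanish, and by the balance condition so do those with $2\le s<k$. Their $q^\circ$-mass exceeds $\beta^\circ$. The coefficient of $\varepsilon\ln\varepsilon$ is thus positive whenever $m>0$, which contradicts minimality. Hence $m=0$.

We may now vary finitely many entries at a time. Introduce multipliers $\ln z_0$ for the balance condition, $\ln y$ for the value of $x$, and $\eta\ge0$ for the inequality. Stationarity of Eq. (19) gives $q_{ks}=p_kw_{ks}/\sum_{s'}w_{ks'}$, with

$$
w_{ks}=y^{\mathbb 1[k\ge2,\;s<k]}\times
\begin{cases}
z^ke^{-\eta k(k-2)},&s=0,\\
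kz_1z_0^{k-1},&s=1,\\
\binom ksz_2^sz_0^{k-s},&s\ge2,
\end{cases} \tag{27}
$$

where $z$, $z_1$ and $z_2$ are defined by $2\tau=cz^2$, $\beta=cz_0z_1$ and $2\mu=cz_2^2$.

Next we show that $\eta=0$ and $z=z_0$. The probability distributions $\pi_k=q_{k1}/\beta$ and $\pi_k'=kq_{k0}/(2\tau)$ satisfy

$$
\pi'_k/\pi_k=(z/z_0)^{k-2}e^{-\eta k(k-2)}.
$$

Let $d$ and $d'$ be the means of $k-2$ under $\pi$ and $\pi'$. The balance condition and the positivity of the entries give $d<0$, and Eq. (18) gives $d'\le0$.

Suppose that $d'=0$. The relative entropy of $\pi'$ with respect to $\pi$ is then $-\eta\sum_k(k-2)^2\pi_k'\le0$. This forces $\pi'=\pi$, which contradicts $d<0$. Hence $d'<0$, the inequality in Eq. (18) is strict, and $\eta=0$. The two relative entropies between $\pi$ and $\pi'$ are now $d'\ln(z/z_0)$ and $-d\ln(z/z_0)$. Both are nonnegative, so $z=z_0$.

Consequently $\sum_sw_{ks}=Z_k$. Let $\beta'$ denote the density of slots, so that the balance condition reads $\beta'=\beta$. For a profile of this form, the first three conditions in Eq. (26) are

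$$
2\tau+\beta'=c(z_0^2+z_0z_1),\qquad\beta=cz_0z_1,\qquad2\mu=cz_2^2. \tag{28}
$$

They hold at the minimizer, and the fourth condition states that the AP fraction is $x$.

Conversely, take any positive solution of Eq. (26), and define $q$ by Eq. (27) with $\eta=0$ and $z=z_0$. The identity $kq_{k0}=(z_0/z_1)q_{k1}$ and Eq. (28) give $2\tau=cz_0^2$ and $\beta'=\beta$. The same identity gives $\sum k(k-2)q_{k0}=(z_0/z_1)\sum(k-2)q_{k1}<0$. The profile is therefore admissible.

Summing Eq. (28) gives $z_0^2+2z_0z_1+z_2^2=1$. When Eq. (27) is inserted into Eq. (19), all terms in $\ln z_0$, $\ln z_1$ and $\ln z_2$ cancel, leaving $J=x\ln y-\Psi$. This proves Eq. (25).

### C. The zero of the rate function

In a supercritical network, $y=1$, $z_0=u$ and $z_1=z_2=h$ solve Eq. (26), with $Z_k=1$ and $x=\bar x$. Hence $I(\bar x)=0$, which recovers Eq. (4).

There is no other zero in $[0,x_{\max})$. Equation (23) excludes $x=0$. At an interior zero, $q$ minimizes $J$ even without the constraint on $x$, so we may take $y=1$. With $V(z)=\sum_kp_kz^k/(cZ_k)$, Eq. (26) becomes

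$$
V'(z_0)=z_0,\qquad V'(z_0+z_2)=z_0+z_2,\qquad(z_1-z_2)[V''(z_0)-1]=0.
$$

The inequality $d'<0$ means that $V''(z_0)<1$, so $z_1=z_2$. It follows that $z_0+z_2=1$, $Z_k=1$ and $G_1(z_0)=z_0$, and therefore $x=\bar x$.

## VIII. Applications to specific network models

### A. Networks with degrees 1 and 3

Let $p_1+p_3=1$, and let $\alpha=3p_3/c$ be the fraction of stubs on nodes of degree 3. Here $Z_3=y(z_0^3+3z_0^2z_1+3z_0z_2^2)+z_2^3$. In terms of $\omega=\alpha yz_0/Z_3$, the stationarity conditions are

$$
\frac{\alpha z_2}{Z_3}=1-2\omega,\qquad\frac{1-\alpha}{Z_1}=(1-\omega)z_0,\qquad z_0z_1=\omega(1-z_0^2).
$$

Together with $z_0^2+2z_0z_1+z_2^2=1$, they give

$$
z_0^2=1-\frac{\alpha-\omega}{(1-\omega)^2},\qquad z_2^2=(1-2\omega)(1-z_0^2),\qquad y=\frac{\omega z_2}{(1-2\omega)z_0}.
$$

The rate function takes the parametric form

$$
x=p_3-\frac c3(1-2\omega)z_2^2,\qquad I=x\ln y-p_1\ln\frac{1-\alpha}{(1-\omega)z_0}-p_3\ln\frac{\alpha z_2}{1-2\omega}. \tag{29}
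$$

The range of the parameter is $0<\omega<\min(\alpha,1/2)$ with $\omega(1-\omega)<1-\alpha$. Since $x$ increases with $\omega$, the solution for each $x$ is unique.

This example provides a check between Secs. V and VII, which were derived by different methods. For $p_1=p_3=1/2$ we have $u=1/3$, $\lambda=1/2$, $\kappa=5/18$, $A=2/3$ and $B=2/27$. Equation (11) gives $\sigma^2=88/729$, whereas independent labels would give $76/729$. In Eq. (29), the zero $\bar x=19/54$ is at $\omega=1/4$, where $dx/d\omega=88/81$ and $d\ln y/d\omega=9$. Since $I'(x)=\ln y$, we find $1/I''(\bar x)=88/729$, in agreement with Eq. (11).

In the subcritical case $\alpha<1/2$, the typical value is $x_{\max}=p_3$, reached as $\omega\to\alpha$. Setting $x=p_3-\delta$ in Eq. (29) gives

$$
I(p_3-\delta)=\frac\delta2\ln\frac1\delta+O(\delta). \tag{30}
$$

The rate function is thus not convex, and it cannot be obtained as the Legendre transform of a cumulant generating function.

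### B. Networks with Poisson degree distributions

For a degree sequence with a Poisson limit of mean $c>1$, we have $u=e^{-ch}$ and $\lambda=cu$. The other quantities in Eq. (11) are

$$
A=c\,(e^{-cu}-e^{-c}),\qquad B=c\,(e^{-c(1-uh)}-e^{-c}),\qquad\kappa=(1+cu^2)\,e^{-c(1-u^2)}.
$$

Equation (23) shows that the probability of a vanishing AP fraction decays at the rate $\frac c2H(e^{-c})$.

### C. Sampled degrees and power-law degree distributions

In Ref. [2] the degrees are drawn independently from $p_k$. Consider this ensemble in the supercritical regime, with one stub added if the sum of the degrees is odd. Equation (1) holds almost surely. Given the degrees, $N_{\rm AP}$ is therefore Gaussian around $N\bar x_N$, where $\bar x_N$ is Eq. (4) evaluated for $N_k/N$.

The corresponding $u_N$ solves $\sum_ik_i(u_N^{k_i-1}-u_N)=0$. The mean value theorem gives

$$
u_N-u=\frac{1+o(1)}{Nc(1-\lambda)}\sum_ik_i(u^{k_i-1}-u).
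$$

The derivative of Eq. (4) with respect to $u$ is $A$. To leading order, $N(\bar x_N-\bar x)$ thus equals $\sum_i[\psi(k_i)-\bar x]$, where

$$
\psi(k)=(1-h^k)\,\mathbb 1[k\ge2]+\frac{A\,k(u^{k-1}-u)}{c(1-\lambda)}. \tag{31}
$$

If the degrees have finite variance, $(N_{\rm AP}-N\bar x)/\sqrt N$ is asymptotically Gaussian with variance $\sigma^2+{\rm Var}\,\psi(k)$.

Suppose instead that $p_k$ is asymptotically proportional to $k^{-\gamma}$, with $2<\gamma<3$. The linear term of $\psi$ then dominates. By the generalized central limit theorem, $(N_{\rm AP}-N\bar x)/N^{1/(\gamma-1)}$ converges to a stable law of index $\gamma-1$, totally skewed toward fewer APs. These large fluctuations come entirely from the sampling of the degrees. For a fixed degree sequence, Eq. (11) still applies.

## IX. Discussion

Degree-preserving randomization is used as a null model for the abundance of APs in empirical networks [1]. Equation (11) supplies the standard deviation needed for such comparisons, and Eq. (25) supplies the exponential rate far in the tails. Both depend only on the degree distribution. The factor $(1-\lambda)^{-2}$ in Eq. (11) shows how correlations enter through the branching ratio of the trees attached to the core.

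The results have the following scope. They require a positive fraction of leaves, and the Gaussian law requires a supercritical network. The quantity $\sigma^2$ is the variance of the limiting law, and convergence of moments is not asserted. The large deviation principle refers to a given degree sequence. For networks conditioned to be simple, Appendix C requires a convergent second moment of the degrees. The critical window, and simple networks of infinite degree variance, are not treated.

## X. Summary

We extended the analysis of articulation points in configuration model networks from mean values to distributions. Equation (8) gives the exact law of the labels that determine the ranks of all non-exceptional nodes. From it we obtained the Gaussian law of the number of APs and of the rank counts, with the variances in Eqs. (10) and (11). We also established the large deviation principle of Eq. (20) and the rate function of Eq. (25). These results need only a finite mean degree, so they cover scale-free networks with $\gamma>2$.

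## Appendix A: The number of forests

### 1. Subcritical degree sequences

Consider degree sequences with $2t\to\infty$ stubs, maximal degree $O(\ln t)$, and $\nu_t=\sum_ik_i(k_i-1)/(2t)\to\nu<1$. We show that

$$
\Phi\to\sqrt{1-\nu}. \tag{A1}
$$

The expected number of cycles of length $j$ is

$$
\frac1{2j}\sum_{i_1,\dots,i_j\ \rm distinct}\ \prod_{n=1}^j\frac{k_{i_n}(k_{i_n}-1)}{2t-2n+1}.
$$

At most $t$ nodes have degree 2 or more. By Maclaurin's inequality, this expectation is at most

$$
\frac{\nu_t^j}{2j}\prod_{n=0}^{j-1}\frac{2t-2n}{2t-2n-1}\le\frac{\nu_t^j}{2j}\,\frac{(2j)!!}{(2j-1)!!}\le\nu_t^j.
$$

Long cycles are therefore negligible, uniformly in $t$.

For cycles of length at most $j_0$ we use the method of moments, as in Ref. [15]. Tuples of disjoint cycles contribute $(\sum_{j\le j_0}\nu^j/2j)^n+o(1)$ to the $n$th factorial moment. Overlapping tuples form subgraphs with more edges than nodes, so they contribute at most a power of $\ln t$ divided by $t$. The total number of cycles thus has a Poisson limit of mean $-\frac12\ln(1-\nu)$, which proves Eq. (A1).

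### 2. Arbitrary degree sequences

Let $F>0$ be the number of pairings that form a forest on a set containing $n_k$ nodes of degree $k$, with $2t=O(N)$ stubs in all. We show that there is a splitting $n_k=n_k^0+n_k^1$ into nonnegative reals, with $\sum k(k-2)n_k^0\le0$ and $\sum(k-2)n_k^1=0$, such that

$$
\ln F\le\sum_k\left[n_k\ln n_k-n_k^0\ln n_k^0-n_k^1\ln\frac{n_k^1}k\right]+t_0\ln(2t_0)+b_0\ln b_0-t+o(N). \tag{A2}
$$

Here $2t_0=\sum kn_k^0$ and $b_0=\sum n_k^1$, so that $t=t_0+b_0$.

If $\sum k(k-2)n_k\le0$, take $n_k^1=0$ and use $F\le(2t-1)!!$. Otherwise, note that a nonempty forest has $\sum(k-2)n_k<0$. There is then a $\zeta>0$ for which $\sum k(k-2)n_k/(1+k\zeta)=0$. Set

$$
n_k^0=\frac{n_k}{1+k\zeta},\qquad n_k^1=k\zeta n_k^0.
$$

Both conditions on the splitting hold, and $b_0=2\zeta t_0$.

Give each node of degree $k$ the weight $x_k=n_k^0(2t_0)^{-k/2}$, and let $T(z)=\sum_kx_kz^k$. The exponential generating function $Y$ of trees with one free stub is the smallest nonnegative solution of $Y=T'(Y)$. At $z=\sqrt{2t_0}$ we have $T'(z)=z$ and $T''(z)=1$. By strict convexity of $T'$, it follows that $Y=\sqrt{2t_0}$.

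A tree has one more node than edges. The generating function of unrooted trees is therefore that of node-rooted trees minus that of edge-rooted trees [18],

$$
U=T(Y)-\frac{Y^2}2=\sum_kn_k^0-t_0.
$$

Forests are generated by $e^U$, whose coefficients are nonnegative, so $F\le e^U\prod_kn_k!\,x_k^{-n_k}$. There are only $O(\sqrt N)$ distinct degrees, and Stirling's formula gives

$$
\ln F\le\sum_kn_k\ln(1+k\zeta)+t\ln(2t_0)-t+o(N).
$$

This equals the right-hand side of Eq. (A2), since $b_0=2\zeta t_0$.

## Appendix B: Articulation points within the core

### 1. The number of exceptional nodes

Consider a configuration model with all degrees at least 2 and $O(N)$ stubs, of which at least $\varepsilon N$ are on nodes of degree at least 3. Let $2\le\Delta=O(\ln N)$. We show that the expected number of exceptional nodes of degree at most $\Delta$ is $O(\Delta^{30})$.

Suppressing the nodes of degree 2 gives the *kernel*. By symmetry it is a configuration model, with $m$ edges, where $m$ is of order $N$. It has at most $2m/3$ nodes.

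A *split* consists of a kernel node, a nonempty proper subset of its stubs, and a possibly empty set $S$ of other kernel nodes. We require that the chosen stubs and the stubs of $S$ be paired among themselves. Let $D$ be the total number of these stubs. We count splits with $D\le m+1$ in which either the node has degree at most $\Delta$ or only one of its stubs is chosen.

Every exceptional kernel node of degree at most $\Delta$ gives such a split, after passing to the complement if necessary. Every kernel bridge gives one as well, by taking $S$ to be its side with fewer stubs.

An exceptional node of degree 2 either carries a loop or lies on a kernel bridge. The expected number of the first kind is $O(1)$. Given the kernel, each of its edges carries $O(1)$ nodes on average, by symmetry. It is therefore enough to bound the expected number of splits.

There are at most $2m\Delta^{\min(D,\Delta)}$ choices of the node and its stubs. Since $|S|\le(D-1)/3$, there are $O(e^{(2m/3)H(D/2m)})$ choices of $S$. A given set of $D$ stubs, with $D$ even, is paired internally with probability

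$$
\binom m{D/2}\Big/\binom{2m}D\le\binom m{D/2}^{-1}\le(m+1)\,e^{-mH(D/2m)}.
$$

The expected number of splits of size $D$ is thus at most a constant times

$$
m^2\,\Delta^{\min(D,\Delta)}\left(\frac D{2m}\right)^{D/6}.
$$

The sum of this expression over $D\ge30$ tends to zero. For $D\le\sqrt m$ each term is at most $m^2(\Delta m^{-1/12})^D$, and for larger $D$ it is at most $m^2\Delta^\Delta(2/3)^{\sqrt m/6}$.

For fixed even $D<30$, the same count gives $O(\Delta^Dm^{1+\lfloor(D-1)/3\rfloor-D/2})$. The exponent of $m$ is never positive, which proves the claim.

### 2. The number of cyclic blocks

Assume Eq. (1), and suppose that there are more than $\delta N$ cyclic blocks. Blocks share no edges, so for large $N$ more than $\delta N/2$ of them have at most $2c/\delta$ edges. Choose $K$ so that nodes of degree above $K$ carry fewer than $\delta N/4$ stubs. There are then $n=\lceil\delta N/4\rceil$ edge-disjoint cycles of length at most $2c/\delta$ that pass only through nodes of degree at most $K$.

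There are at most $(NK^2)^j$ possible cycles of length $j$ on these nodes. Any $j'$ specified pairs of stubs all occur with probability at most $(e/M)^{j'}$. The probability of the event is therefore at most $C^n/n!$, where $C$ depends on $\delta$ but not on $N$. This decays faster than any exponential in $N$.

## Appendix C: Simple networks

Assume, in addition to Eq. (1), that $N^{-1}\sum_ik_i^2\to\sum_kk^2p_k<\infty$. We show that the results of Secs. V–VII then hold for a uniformly random simple network with the given degrees.

We use the following result of Janson [19]. If $M\to\infty$ and $\sum_ik_i^2=O(M)$, the probability that the configuration model is simple stays bounded away from zero. If also $\max_ik_i=o(\sqrt M)$, this probability is $e^{-\nu/2-\nu^2/4}+o(1)$, where $\nu=\sum_ik_i(k_i-1)/(2M)$.

The upper bound in Eq. (20) survives conditioning on an event whose probability is bounded away from zero. For the lower bound, note that a network is simple exactly when its core is simple. Given the labels of Sec. VI B, this has probability bounded away from zero, while the bound on exceptional nodes fails with probability $o(1)$.

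For the Gaussian law, the sum $\sum_is_i(s_i-1)$ has $Q$-mean $2Mh^2\nu$ and $Q$-variance $O(\sum_ik_i^3)=o(N^{3/2})$. Chebyshev's inequality and the bound $P/Q=O(\sqrt N)$ show that $\sum_is_i(s_i-1)/(2\ell)-\nu\to0$ in $P$-probability. The probability that the core is simple, given the labels, therefore converges in probability to a positive constant.

Conditioning on simplicity thus changes the law of the labels by $o(1)$ in total variation. The number of exceptional nodes of degree at most $\Delta$ remains $o(\sqrt N)$ in probability, so Eq. (10) holds unchanged.
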